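# Short proofs for one-sided local crossing minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulos et al. proved that One-Sided $k$-Planarity is NP-complete, even for forests of stars, and that the Exponential-Time Hypothesis (ETH) rules out time subexponential in the number of free vertices. We derive both statements from one short reduction from SAT. We also give short proofs of their two algorithmic theorems: the factor 3 for the median heuristic, and the quadratic algorithm for forests of 2-stars. Each proof yields a slightly stronger statement. The only external result used is the NP-hardness of SAT.

## 1. Introduction

Let $G=(X,Y,E)$ be a bipartite graph without isolated vertices, where $X=\{1,\dots,|X|\}$ carries its natural order. Given a linear order $<$ of $Y$, two edges $xy$ and $x'y'$ with $x<x'$ *cross* if $y'<y$. The order is *$k$-planar* if every edge crosses at most $k$ others. **One-Sided $k$-Planarity** asks, given $G$ and $k$, whether $Y$ has a $k$-planar order.

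Throughout, the stars of a star forest have their centres in $Y$ and their leaves in $X$. A *2-star* is a star with two leaves.

### Previous results

Kobayashi, Okada and Wolff [2] showed that the problem is fixed-parameter tractable in $k$ and that a weighted version is weakly NP-hard. They conjectured that the unweighted problem is NP-hard. The main theorem of Giannopoulos et al. [1] confirms this.

> **(A)** One-Sided $k$-Planarity is NP-complete, even for star forests. Under ETH it has no algorithm with running time $2^{o(|Y|)}\cdot\mathrm{poly}$.

Here "poly" denotes a polynomial in the input size. The same paper gives a matching $2^{|Y|}\cdot\mathrm{poly}$ algorithm and proves two further theorems.

> **(B)** A version of the median heuristic of Eades and Wormald [3], with specially designed tie-breaking, finds a $3k$-planar order whenever a $k$-planar order exists.
>
> **(C)** For forests of $n$ 2-stars, the problem can be decided in $O(n^2)$ time, and the least feasible $k$ can be found in $O(n^2\log n)$ time.

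I know of no proofs of (A)–(C) other than those in [1]. The later hardness proof for $k$-matching-planarity [4] is a more elaborate version of the reduction in [1].

### What is new

**Theorem (A), Section 2.** The proof in [1] reduces from multiway number partitioning. It forces the order of a sequence of separator vertices, then recovers the parts by scaling, rounding and induction. It relies on the strong NP-hardness of 3-Partition. For the ETH bound it also relies on a recent theorem of Bringmann, Dürr and Węgrzycki [5], which in turn uses the sparsification lemma.

We reduce directly from SAT and need none of these results. There is one pivot vertex, and the literals placed before it are the true ones. A variant shows that improving the base 2 of the $2^{|Y|}$ algorithm would improve the base 2 for SAT.

**Theorem (B), Section 3.** The proof in [1] has five lemmas and distinguishes three kinds of vertices and three kinds of edges. We use one argument for all edges. It covers the algorithm of [1], the original Eades–Wormald rule, and the ordinary statistical median with arbitrary tie-breaking.

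**Theorem (C), Section 4.** The proof in [1] rests on an untangling lemma, proved by two exchange arguments with case analyses. We replace it with a counting criterion for feasibility. This also removes the logarithm from the optimization time.

## 2. The main theorem

**Theorem 1.** *A CNF formula with $n$ variables can be transformed in polynomial time into a star forest with $|Y|=2n+3$ and an integer $k$, such that the formula is satisfiable if and only if $Y$ has a $k$-planar order.*

This implies all of (A). Membership in NP is clear, and a $2^{o(|Y|)}\cdot\mathrm{poly}$ algorithm would solve 3-SAT in time $2^{o(n)}\cdot\mathrm{poly}$.

We write a star forest as a **word** $w=w_1\cdots w_N$ over the alphabet $Y$, where $w_i$ is the centre adjacent to leaf $i$. Edges correspond to positions of the word. Given an order of the alphabet, positions $i<j$ cross exactly when $w_i>w_j$.

The first step shows that each position may be given its own crossing budget.

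**Lemma 2.** *Let $w=w_1\cdots w_N$ be a word with budgets $b_1,\dots,b_N\in\{0,\dots,N\}$. Put $c_i=N-b_i$, $c=\sum_i c_i$ and $k=N+c$. With two new letters $\ell$ and $r$, let*

$$W=\ell^{\,k+1}\;(r^{c_1}w_1\ell^{\,c_1})\cdots(r^{c_N}w_N\ell^{\,c_N})\;r^{k+1}.$$

*Then $W$ has a $k$-planar order if and only if the letters of $w$ can be ordered so that each position $i$ has at most $b_i$ crossings in $w$.*

*Proof.* In a $k$-planar order for $W$, the letter $\ell$ is first, since an occurrence of a smaller letter would cross the whole prefix $\ell^{k+1}$. Likewise $r$ is last.

So consider any order with $\ell$ first and $r$ last. An occurrence of $\ell$ crosses only earlier occurrences of other letters, of which there are at most $N+c=k$. Symmetrically, an occurrence of $r$ has at most $k$ crossings. The position of $w_i$ keeps its crossings from $w$, and also crosses every earlier $r$ and every later $\ell$. The number of these additional crossings is

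$$(c_1+\dots+c_i)+(c_i+\dots+c_N)=c+c_i=k-b_i .$$

Hence it has at most $k$ crossings in $W$ exactly when it has at most $b_i$ in $w$. ∎

*Proof of Theorem 1.* We may assume that $n\ge2$ and that no clause is empty. Let $L$ be the set of $2n$ literals, and regard clauses as subsets of $L$. Add the clause $\{x,\neg x\}$ for each variable $x$, and call the resulting clauses $C_1,\dots,C_m$. The formula is satisfiable if and only if some set $S\subseteq L$ of size $n$ meets every $C_j$.

Take a new letter $p$, and let $[D]$ denote a word listing each element of a set $D$ once. Define

$$w=p\,B_1B_2\cdots B_m\,p,\qquad B_j=[C_j]\;p\;[L\setminus C_j].$$

This word has length $N=2mn+m+2$. Assign the following budgets, all of which lie in $\{0,\dots,N\}$:

- $mn$ to the first $p$ and to the last $p$;
- $mn+|C_j|-2$ to the $p$ in $B_j$;
- $N$, which is no constraint, to every other position.

Consider any order of the letters, and let $S$ be the set of literals smaller than $p$. Every subset of $L$ arises in this way.

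The first $p$ has $m|S|$ crossings and the last has $m(2n-|S|)$. So both are within budget exactly when $|S|=n$.

Suppose $|S|=n$. The $p$ in $B_j$ then crosses $n$ positions in each of the other $m-1$ blocks. In its own block it crosses $|C_j\setminus S|+|S\setminus C_j|$ positions. Its total is therefore

$$mn+|C_j|-2\,|C_j\cap S|,$$

which is within budget exactly when $S$ meets $C_j$.

Thus the budgets can be met if and only if the formula is satisfiable. Lemma 2 gives an equivalent instance with $2n+3$ letters and length $O(N^2)$. ∎

This completes the proof of the main theorem.

*Credit.* Two outer stars, pinned by $k+1$ leaves each and carrying extra leaves that shift crossing counts, appear in [1]. Lemma 2 turns that device into a general tool. A middle vertex whose two edges force a balanced split appears in the weighted reduction of [2]. The view of SAT as a hitting-set problem on literals is standard.

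### A sharper running-time consequence

The following supplement is not needed for (A).

**Proposition 3.** *If One-Sided $k$-Planarity on star forests can be solved in time $T(|Y|)\cdot\mathrm{poly}$, then CNF-SAT on $n$ variables can be solved in time $T(n+3)\cdot\mathrm{poly}$.*

*Proof.* We may assume that the clauses $C_1,\dots,C_m$ are nonempty and not tautological, and that $m\ge1$. For each $t\in\{0,\dots,n\}$ we test for a satisfying assignment with exactly $t$ true variables.

The letters are now $p$ and the variables. A variable is read as true if it is smaller than $p$. Again let $w=pB_1\cdots B_mp$. The block $B_j$ consists of one $p$ and two copies of each variable $x$. Both copies precede this $p$ if $x\in C_j$, both follow it if $\neg x\in C_j$, and otherwise there is one copy on each side.

Give the first and last $p$ the budgets $2mt$ and $2m(n-t)$. These are met exactly when $t$ variables are true. In that case, if $s_j$ literals of $C_j$ are true, the $p$ in $B_j$ has

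$$2(j-1)(n-t)+2(m-j)t+n+|C_j|-2s_j$$

crossings. Take the value of this expression at $s_j=1$ as its budget. Leave all other positions unconstrained and apply Lemma 2. ∎

In particular, a $(2-\varepsilon)^{|Y|}\cdot\mathrm{poly}$ algorithm would give a $(2-\varepsilon)^n\cdot\mathrm{poly}$ algorithm for CNF-SAT. Theorem 1 and Proposition 3 are unconditional reductions, so they do not depend on the status of ETH or its strong form (see [6] for recent developments).

## 3. The median heuristic

Call a real number $\mu(y)$ a *median* of $y\in Y$ if $y$ has equally many neighbours strictly to its left and strictly to its right. For odd degree, this is the middle neighbour. For even degree, it is any point **strictly between** the two middle neighbours. Using such a point, rather than rounding to a neighbour, removes the case analysis.

**Theorem 4.** *Choose any medians and sort $Y$ by $\mu$, breaking ties arbitrarily. If $Y$ has a $k$-planar order, then the sorted order is $3k$-planar.*

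*Proof.* Let $<$ be the sorted order and $<_*$ a $k$-planar order. Fix an edge $xy$. By left–right symmetry, assume $x\le\mu(y)$.

For $z\in Y\setminus\{y\}$, let $L_z$ and $R_z$ count the neighbours of $z$ strictly left and strictly right of $x$. Then $z$ contributes $R_z$ crossings to $xy$ if it precedes $y$, and $L_z$ if it follows $y$. By the definition of a median,

$$\mu(z)\ge x\ \Rightarrow\ L_z\le R_z,\qquad\qquad \mu(z)\le x\ \Rightarrow\ R_z\le L_z. \tag{1}$$

Call $z$ *bad* if it contributes more under $<$ than under $<_*$. The vertices that are not bad contribute at most $k$ in total. It suffices to show that the bad vertices have total degree at most $2k$.

If $y<z$, then $\mu(z)\ge\mu(y)\ge x$, so $z$ is not bad by (1). Hence every bad $z$ satisfies $z<y$, $\;y<_*z$ and $R_z>L_z$. By (1) again,

$$x<\mu(z)\le\mu(y).$$

So if a bad vertex exists, then $y$ has a neighbour strictly left of $\mu(y)$, and therefore also a neighbour $x'>\mu(y)$.

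For each bad $z$, at least half of its edges end at points $\le\mu(z)<x'$. Since $y<_*z$, these edges cross $x'y$ under $<_*$. The edge $x'y$ has at most $k$ crossings under $<_*$, so the bad vertices have total degree at most $2k$. ∎

**Theorem 4 implies (B) for the exact algorithm of [1].** That algorithm assigns each vertex of $Y$ to a neighbour $x$ and sorts by $x$. Among the vertices assigned to $x$ it lists, in this order:

1. vertices of degree 2 whose right neighbour is $x$;
2. vertices of odd degree whose middle neighbour is $x$;
3. vertices of even degree at least 4 whose lower middle neighbour is $x$.

Give these groups the medians $x-\frac13$, $x$ and $x+\frac13$, respectively. The output is then sorted by $\mu$. The further rules that [1] imposes inside the groups are therefore unnecessary.

The Eades–Wormald rule [3] uses the lower middle neighbour $x$ and puts odd degrees before even degrees. It corresponds to the medians $x$ and $x+\frac13$, so it too has ratio at most 3.

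The factor 3 is tight, by an example from [1]. As a word, the example is $u^{k+1}\,v\,u^k\,w^k\,v\,v\,w^{k-1}$ with letters $u,v,w$ and $k\ge2$. The order $u<v<w$ is $k$-planar, while the median order $u<w<v$ puts $3k-1$ crossings on the first $v$.

## 4. Forests of 2-stars

Let $G$ consist of $n$ 2-stars, so that $X=\{1,\dots,2n\}$. We identify each star with its centre $y$ and write $a_y<b_y$ for its leaves.

A *gap* is a number $g\in\{\frac32,\frac52,\dots,2n-\frac12\}$. The star $y$ *spans* $g$ if $a_y<g<b_y$. Let $d(g)$ be the number of stars spanning $g$, and put

$$\operatorname{cap}(g)=\left\lfloor\frac{k+1-d(g)}{2}\right\rfloor .$$

A *window* is a pair of gaps $g\le h$ spanned by a common star. Its *inner* stars are those with both leaves between $g$ and $h$. Let $\nu(g,h)$ be their number.

**Theorem 5.** *A forest of 2-stars has a $k$-planar order if and only if every window satisfies*

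$$\nu(g,h)\le\operatorname{cap}(g)+\operatorname{cap}(h). \tag{2}$$

*The least feasible $k$, and an order attaining it, can be computed in $O(n^2)$ time.*

*Proof.* **Necessity.** Fix a $k$-planar order and a star $y$ spanning both $g$ and $h$. Let $u$ be the last star in the order that spans $g$. The left edge of $u$ crosses the right edges of the other $d(g)-1$ stars spanning $g$. It also crosses both edges of every inner star that precedes $u$. So at most $\operatorname{cap}(g)$ inner stars precede $u$, and hence at most that many precede $y$. Symmetrically, at most $\operatorname{cap}(h)$ inner stars follow $y$. This gives (2).

**Sufficiency.** Taking $g=h$ in (2) shows that $\operatorname{cap}(g)\ge0$ for every spanned gap.

We use essentially the insertion procedure of [1]. Insert the stars into an initially empty list, in decreasing order of their left leaves. A new star $y$ enters at the front and moves right as far as it can, subject to two rules:

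- it passes no star $z$ with $b_z>b_y$;
- it passes at most $\operatorname{cap}(a_y+\frac12)$ stars.

By the first rule, $y$ precedes $z$ whenever $b_y<a_z$. So stars with disjoint leaf intervals never cross. Now fix a star $y$.

*The left edge of $y$.* Let $g=a_y+\frac12$. Each other star spanning $g$ crosses this edge once. Any further star crossing it has $a_z>a_y$ and precedes $y$, so $y$ passed it during insertion. The edge therefore has at most $d(g)-1+2\operatorname{cap}(g)\le k$ crossings.

*The right edge of $y$.* Let $h=b_y-\frac12$. Call a star $z$ *early* if $b_z<h$, and *late* otherwise. Thus $y$ is late. Each other star spanning $h$ crosses the edge once, and any further star crossing it is early and follows $y$. So the edge has at most $d(h)-1+2\operatorname{cap}(h)\le k$ crossings, provided the following invariant holds:

> At every stage, each late star in the list is followed by at most $\operatorname{cap}(h)$ early stars.

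Inserting an early star preserves the invariant, since it passes no late star. When a late star $q$ is inserted, only $q$ itself needs checking. If $q$ reaches the end of the list, no star follows it. If it passes a late star or stops immediately before one, it inherits the bound from that star.

Otherwise, $q$ passes only early stars and stops immediately before an early star $z$. It was then stopped by the second rule, so it passed exactly $\operatorname{cap}(g')$ stars, where $g'=a_q+\frac12$. Since $a_q<a_z<b_z<h<b_q$, the pair $(g',h)$ is a window. The early stars currently in the list are exactly its inner stars. By (2), the number following $q$ is

$$\nu(g',h)-\operatorname{cap}(g')\le\operatorname{cap}(h).$$

This proves the invariant, so the order is $k$-planar.

**Running time.** For each gap $g$, compute $d(g)$ and the largest right leaf of a star spanning $g$ in $O(n)$ time. Then sweep $h$ from $g$ up to that leaf, updating $\nu(g,h)$ in constant time per step. This lists all windows with their values of $\nu$ in $O(n^2)$ time.

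Start with $k=0$ and scan the windows, increasing $k$ while the current window violates (2). Condition (2) is monotone in $k$. It holds for $k=2n$, since every order is $2n$-planar. So there are at most $2n$ increments, and the final $k$ is the least feasible value. Finally, each of the $n$ insertions takes $O(n)$ time. ∎
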